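\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\DeclareMathOperator{\mg}{mg}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Optimal grid dimension for graphs of polynomial growth and the growth threshold for bounded stack number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate the structure forced on a graph by a polynomial bound on the size of its balls. Graphs of linear growth have bounded treewidth, and hence bounded stack number (book thickness), whereas cubic growth allows unbounded stack number. Whether graphs of quadratic growth have bounded stack number was asked in [Eppstein et al., DCG 2024] and left open in [Campbell et al., E-JC 2023].

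We answer this question negatively: there are $n$-vertex graphs of stack number $\Omega(\log^{1/3}n)$ whose balls of radius $r$ have at most $(3r+1)(4r+1)$ vertices. This growth rate is optimal up to a constant factor. Indeed, graphs of polynomial growth have bounded stack number as soon as, for one fixed radius $R$, their balls have fewer than $(R+1)(R+2)/2$ vertices.

The upper bound rests on a product theorem of independent interest: every graph of growth $O(r^\rho)$ is a subgraph of the strong product of $\lfloor\rho\rfloor+1$ paths and a clique of bounded size. The number of paths is optimal for every real $\rho\geq1$. The earlier bounds were $O(\rho\log\rho)$ [Krauthgamer and Lee, Combinatorica 2007] and $O(\rho)$ [Bernshteyn and Yu, Adv.\ Math.\ 2025]. In particular, the recently disproved tree product conjecture becomes true with one additional factor, and all the trees can then be paths.
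\end{abstract}

\section{Introduction}

The \emph{metric growth} of a graph records, for each radius $r$, the largest size of a ball of radius $r$. Campbell et al.~\cite{Campbell} proved that linear growth implies bounded treewidth. Recently, Chen, Foucaud, Hung, Klasing, Lorieau, and Rossmanith~\cite{Chen} made this the basis of their study of graphs covered by few quasi-shortest paths. They count the vertices in a ball, derive a decomposition from this count alone, and, for exact shortest paths, make the decomposition path-like by a recursion with an additive loss per level. They also exhibit a limit of the method: a graph of linear growth can contain a deep binary tree whose edges are subdivided at a geometric rate, so its pathwidth can be large.

We go beyond linear growth. Ball counting, followed by a recursion with summable additive losses, embeds every graph of polynomial growth in a grid of the least possible dimension. The gap between treewidth and pathwidth under linear growth, exploited one dimension higher, settles a question on stack layouts.

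\medskip
\noindent\textbf{Stack layouts and growth.}
A stack layout, or book embedding, orders the vertices of a graph and partitions its edges into classes without crossings~\cite{BK}. The least possible number of classes is the \emph{stack number}. It is bounded for planar graphs~\cite{Yannakakis} and for graphs of bounded treewidth~\cite{GH}. Lower bounds for well-structured sparse graphs are difficult, and the separation of stack number from queue number was obtained only in~\cite{DEHMW}.

Eppstein, Hickingbotham, Merker, Norin, Seweryn, and Wood~\cite{Eppstein} proved that strong products of three paths have unbounded stack number. As these graphs have cubic growth, they asked whether graphs of linear or quadratic growth have bounded stack number. The treewidth theorem of~\cite{Campbell} settles the linear case. To our knowledge, the quadratic case has remained open.

\medskip
\noindent\textbf{Further related work.}
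A conjecture of Levin and of Linial, London, and Rabinovich~\cite{LLR} asserted that a graph with growth at most $r^\rho$, for $r\geq2$, is a subgraph of the strong product of $O(\rho)$ paths. Krauthgamer and Lee~\cite{KL} showed that the correct number is $\Theta(\rho\log\rho)$. If a clique of bounded size is allowed as a further factor, then $O(\rho)$ paths suffice, with a large implied constant, by the coarse embedding theorem of Bernshteyn and Yu~\cite{BY}. Embeddings into grids of fixed dimension with a loss polylogarithmic in the number of vertices go back to Feige~\cite{Feige} and Vempala~\cite{Vempala}.

The \emph{tree product conjecture} of~\cite{Campbell} proposed an exact form of these results: for an integer $d$, graphs of growth $O(r^d)$ should lie in the strong product of $d$ trees of linear growth and a bounded clique. Illingworth, Norin, and Steiner~\cite{INS} disproved it for $d=4$, using the Heisenberg group. This raises the question of how many factors are needed.

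\medskip
\noindent\textbf{Our results.}
We first prove that every graph of growth $O(r^d/\log^{6d+3}r)$ lies in the strong product of $d$ paths and a bounded clique (Theorem~\ref{thm:grid}). For $d\geq2$, the exponent $6d+3$ cannot be lowered below $d$ (Theorem~\ref{thm:dimlower}). For growth $O(r^\rho)$, the optimal number of paths is exactly $\lfloor\rho\rfloor+1$ (Corollary~\ref{cor:dimension}). For instance, the graphs of~\cite{INS}, for which four trees of linear growth are not enough, need only five paths.

Next, we show that polynomial growth implies bounded stack number whenever the growth function falls below $\binom{R+2}{2}$ at some radius $R$ (Theorem~\ref{thm:stackupper}). This extends the result of~\cite{Campbell} from linear growth to every growth function in $o(r^2)$, and somewhat beyond.

Finally, we answer the question of Eppstein et al.\ by constructing graphs with growth at most $(3r+1)(4r+1)$ and unbounded stack number (Theorem~\ref{thm:quadratic}). They are products of a subdivided binary tree and a subdivided expander. Table~\ref{tab} shows the resulting three regimes.

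\begin{table}[ht]
\centering
\caption{Worst-case behavior of $n$-vertex graphs of given growth, for a sufficiently large implied constant. Grid dimension is measured up to a clique factor of bounded size.}
\label{tab}
\smallskip
\begin{tabular}{@{}lcc@{}}
\toprule
growth & optimal grid dimension & largest stack number\\
\midrule
$O(r^\rho)$, $1\leq\rho<2$ & $2$ & $O(1)$\\
$O(r^2/\log r)$ & $3$ & $O(1)$\\
$O(r^2)$ & $3$ & $(\log n)^{\Theta(1)}$\\
$O(r^\rho)$, $\rho>2$ & $\lfloor\rho\rfloor+1$ & $n^{\Theta(1)}$\\
\bottomrule
\end{tabular}
\end{table}

\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:grid} proves the product theorem, and Section~\ref{sec:dimlower} its optimality. Sections~\ref{sec:stackupper} and~\ref{sec:stacklower} give the upper and lower bounds on stack number. Section~\ref{sec:conclusion} lists the remaining gaps.

\section{Preliminaries}\label{sec:prelim}

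Graphs are finite and simple, and logarithms are binary. We write $B(v,r)$ for the set of vertices at distance at most $r$ from $v$, and set $\mg_G(r)=\max_v|B(v,r)|$. A graph $G$ has \emph{growth at most $f$} if $\mg_G(r)\leq f(r)$ for every integer $r\geq1$.

For $S\subseteq V(G)$, let $\partial S$ be the set of edges with exactly one end in $S$. A \emph{cut} is an edge set of this form, possibly empty. The sum of two sets is their symmetric difference, so $\partial(S+S')=\partial S+\partial S'$.

The \emph{strong product} $A\boxtimes A'$ has vertex set $V(A)\times V(A')$. Two distinct vertices are adjacent if, in each coordinate, they are equal or adjacent. Its balls are products of balls, so $\mg_{A\boxtimes A'}=\mg_A\cdot\mg_{A'}$.

The \emph{stretch} of a map $\varphi\colon V(G)\to\R^d$ is the maximum of $\|\varphi(u)-\varphi(v)\|_\infty$ over the edges $uv$. Let $\load_d(G)$ be the least $C$ such that some map $V(G)\to\Z^d$ of stretch at most $1$ takes no value more than $C$ times. Equivalently, it is the least $C$ such that $G$ is a subgraph of the strong product of $d$ paths and $K_C$.

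Given a linear order on $V(G)$, two edges \emph{cross} if they can be written as $uv$ and $u'v'$ with $u<u'<v<v'$. A \emph{stack} is a set of pairwise noncrossing edges. The \emph{stack number} $\sn(G)$ is the minimum, over all orders, of the number of stacks needed to partition $E(G)$.

The only result that we use without proof is the existence of cubic expanders.

\begin{theorem}[see Bollob\'as~\cite{Bollobas}]\label{thm:expander}
There is $\eta>0$ such that, for every sufficiently large even $m$, some cubic graph $X_m$ on $m$ vertices satisfies $|\partial S|\geq\eta|S|$ whenever $|S|\leq m/2$.
\end{theorem}

Let $X_{m,L}$ be obtained from $X_m$ by replacing each edge with a path of length $L$, and let $W=V(X_m)$ be its set of \emph{branch vertices}. This graph is connected, has $3mL/2$ edges and at most $3mL/2$ vertices, and satisfies
\begin{equation}\label{eq:expansion}
|\partial S|\geq\eta\min\{|W\cap S|,\,|W\setminus S|\}\qquad\text{for all }S\subseteq V(X_{m,L}).
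\end{equation}

\section{Grid embeddings below the critical growth rate}\label{sec:grid}

We build a map to $\R^d$ by shifting clusters of vertices, one scale at a time. Multiscale sums of this kind go back to Assouad~\cite{Assouad} and also underlie~\cite{KL,BY}, where the shifts serve to separate distant vertices. We do not try to separate individual pairs. We work from coarse scales to fine ones, and control only the number of vertices in each cube.

The clusters come from the ball-growing procedure of Awerbuch and Peleg~\cite{AP} and Linial and Saks~\cite{LS}. We analyze it locally, so that the number of colors does not depend on the order of the graph.

\begin{lemma}\label{lem:clusters}
Let $p,\ell$ be positive integers with $2^p>\mg_G(2p^2\ell)$. Then $V(G)$ has a partition into clusters, each with one of $p$ colors, such that every cluster lies in a ball of radius $(p-1)\ell$, and distinct clusters of the same color are at distance more than $\ell$.
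\end{lemma}

\begin{proof}
Let $U_0=V(G)$. For $i=1,\dots,p$, we split $U_{i-1}$ into clusters of color $i$ and a remainder $U_i$.

Start with $Y=U_{i-1}$. While $Y\neq\emptyset$, pick $z\in Y$ and put $Y_j=Y\cap B(z,j\ell)$. Since $|Y_0|=1$ and $|Y_p|<2^p$, some $j\in\{0,\dots,p-1\}$ satisfies $|Y_{j+1}|\leq2|Y_j|$. Make $Y_j$ a cluster of color $i$, add $Y_{j+1}\setminus Y_j$ to $U_i$, and delete $Y_{j+1}$ from $Y$. Later clusters of color $i$ avoid $B(z,(j+1)\ell)$, so they are at distance more than $\ell$ from $Y_j$.

It remains to show that $U_p=\emptyset$. Each set $Y_{j+1}\setminus Y_j$ is no larger than its cluster $Y_j$. Hence there is an injection from $U_i$ to $U_{i-1}\setminus U_i$ that moves each vertex by at most $2p\ell$. Consequently,
\[
|U_{i-1}\cap B(x,r+2p\ell)|\geq2\,|U_i\cap B(x,r)|
\]
for every vertex $x$ and every $r\geq0$. A vertex $x\in U_p$ would therefore satisfy $|B(x,2p^2\ell)|\geq2^p$, contrary to the hypothesis.
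\end{proof}

To choose the shifts, we use a multiple-choice form of the theorem of Beck and Fiala~\cite{BF}. The proof is theirs, adapted to this form.

\begin{lemma}\label{lem:round}
Let $M>0$, and let $Z_1,\dots,Z_N$ be random vectors in $\R^I$, with $I$ finite. Suppose that each takes finitely many values, all of $\ell_1$-norm at most $M$. Then one can choose a value $z_j$ of each $Z_j$ so that $\|\sum_j(z_j-\mathbb EZ_j)\|_\infty\leq2M$.
\end{lemma}

\begin{proof}
Start with weights $x_{j,z}=\Pr[Z_j=z]$. We modify them while keeping $x_{j,z}\in[0,1]$ and $\sum_zx_{j,z}=1$. Call $(j,z)$ \emph{fractional} if $0<x_{j,z}<1$. Call a coordinate $i\in I$ \emph{active} if the sum of $|z(i)|$ over the fractional pairs exceeds $2M$.

Suppose that there are $F>0$ fractional pairs. Fewer than $F/2$ coordinates are active, and at most $F/2$ indices $j$ occur in fractional pairs. Hence some nonzero direction, supported on the fractional pairs, preserves every sum $\sum_zx_{j,z}$ and every active coordinate of $\sum_{j,z}x_{j,z}z$. Move in this direction until another weight becomes $0$ or $1$, and repeat.

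The final weights select one value for each $j$. A coordinate does not change while it is active. From the first time it is inactive, its net change is at most $2M$, because only fractional weights move and each has net change at most $1$.
\end{proof}

An \emph{$s$-cell} is a cube $s(z+[0,1)^d)$ with $z\in\Z^d$. A map $V(G)\to\R^d$ has \emph{density $\delta$ at scale $s$} if it sends at most $\delta s^d$ vertices to each $s$-cell. The next lemma halves the scale at a small cost in density and stretch.

\begin{lemma}\label{lem:scale}
Let $p,q,\ell,s$ be positive integers with $2^p>\mg_G(2p^2\ell)$. Suppose that $\varphi\colon V(G)\to\R^d$ has density $\delta$ at scale $2s$. Then there is a map $V(G)\to\R^d$ whose stretch exceeds that of $\varphi$ by at most $8pqs/\ell$, and which at scale $s$ has density
\[
\delta\Bigl(1+\frac1q\Bigr)^d+\frac{2p\,\mg_G(p\ell)}{s^d}.
\]
\end{lemma}

\begin{proof}
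Take the clusters of Lemma~\ref{lem:clusters}. For a cluster $K$, define
\[
a_K(v)=\max\{0,\,1-2\dist(v,K)/\ell\},\qquad N_K=\{v:a_K(v)>0\}.
\]
Then $|N_K|\leq\mg_G(p\ell)$. If $K\neq K'$ have the same color, then $N_K$ and $N_{K'}$ are disjoint and nonadjacent, since otherwise $\dist(K,K')<\ell+1$.

Choose independent shifts $\xi_K$, uniformly from $\{0,s,\dots,(4q-1)s\}^d$. Let $\tau\colon\R\to[0,2qs]$ be the distance to the nearest multiple of $4qs$. Applying $\tau$ coordinatewise, set
\[
\varphi_\xi(v)=\varphi(v)+\tau\Bigl(\sum_Ka_K(v)\,\xi_K\Bigr).
\]

\emph{Stretch.} Let $uv$ be an edge. For each color, at most one cluster $K$ has $a_K(u)\neq a_K(v)$, and the difference is at most $2/\ell$. As $\tau$ is $1$-Lipschitz, the stretch increases by at most $p\cdot(2/\ell)\cdot4qs$, whatever the shifts are.

\emph{Expected counts.} Let $Q$ be an $s$-cell, and let $v$ belong to the cluster $K$, so that $a_K(v)=1$. Condition on all shifts other than $\xi_K$. The coordinates of the argument of $\tau$ are then independent. Modulo $4qs$, each is uniform on $4q$ points with spacing $s$.

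If $J$ is a half-open interval of length $s$, then $\tau(x)\in J$ implies that $x$ lies in $J$ or in $-J$ modulo $4qs$. This holds for at most two of the $4q$ points. Therefore $\Pr[\varphi_\xi(v)\in Q]\leq(2q)^{-d}$.

This probability is zero unless $\varphi(v)$ belongs to $\{y-w:y\in Q,\ w\in[0,2qs]^d\}$. Since $Q$ lies in a single $2s$-cell, this set is covered by $(q+1)^d$ such cells. The expected number of vertices sent to $Q$ is thus at most
\[
(q+1)^d\,\delta(2s)^d\,(2q)^{-d}=\delta(1+1/q)^ds^d.
\]

\emph{Rounding.} We fix the shifts one color at a time. Suppose that those of colors less than $i$ have been fixed, and take probabilities over the others. For a cluster $K$ of color $i$ and a possible shift $x$, let $Z_K(x)$ be the vector whose entry at an $s$-cell $Q$ is
\[
\sum_{v\in N_K}\Pr[\varphi_\xi(v)\in Q\mid\xi_K=x].
\]
Only finitely many cells can be reached, and $\|Z_K(x)\|_1=|N_K|$.

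The image of $v\in N_K$ depends on no shift of color $i$ other than $\xi_K$. The image of a vertex outside all these sets $N_K$ depends on no shift of color $i$. Hence fixing $\xi_K=x_K$ for all $K$ of color $i$ changes the vector of expected counts by
\[
\sum_K\bigl(Z_K(x_K)-\mathbb EZ_K(\xi_K)\bigr).
\]
By Lemma~\ref{lem:round}, we can keep each entry of this change at most $2\mg_G(p\ell)$. After $p$ rounds, the expected counts are the actual counts, and the bound follows.
\end{proof}

It remains to choose the parameters so that the costs of all scales are summable.

\begin{theorem}\label{thm:grid}
Let $d\geq1$ be an integer, let $c\geq1$, and let $G$ have $n\geq2$ vertices.
\begin{enumerate}
\item If $G$ has growth at most $cr^d/\log^{6d+3}(2r)$, then $\load_d(G)=O_{c,d}(1)$.
\item If $G$ has growth at most $cr^d$, then $\load_d(G)=O_{c,d}(\log^{6d+2}n)$.
\end{enumerate}
\end{theorem}

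\begin{proof}
Suppose that $G$ has growth at most $cr^d/\log^a(2r)$, where $a\geq0$. Fix a positive integer $\mu$ with $2^{\mu-8d}>c(2\mu^2)^d$, and let $N=\lceil\log n\rceil$. The constant map $\varphi_N=0$ has stretch $0$ and density $1$ at scale $2^N$.

For $t=N,\dots,1$, we obtain $\varphi_{t-1}$ from $\varphi_t$ by Lemma~\ref{lem:scale}, with
\[
s=2^{t-1},\qquad q=t^2,\qquad \ell=t^52^t,\qquad p=\mu t.
\]
The lemma applies because $t\leq2^t$ gives
\[
\mg_G(2p^2\ell)\leq c(2\mu^2t^72^t)^d\leq c(2\mu^2)^d\,2^{8dt}<2^{\mu t}.
\]
Step $t$ adds at most $4\mu/t^2$ to the stretch, so $\varphi_0$ has stretch at most $7\mu$. It multiplies the density by $(1+t^{-2})^d$, and then adds
\[
\frac{2\mu t\,\mg_G(\mu t^62^t)}{2^{(t-1)d}}\leq c(2\mu)^{d+1}\,t^{6d+1-a}.
\]
Since $\prod_t(1+t^{-2})^d\leq e^{2d}$, the map $\varphi_0$ has, at scale $1$, density
\[
\delta_0=e^{2d}\Bigl(1+c(2\mu)^{d+1}\sum_{t=1}^Nt^{6d+1-a}\Bigr).
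\]
The map $v\mapsto\lfloor\varphi_0(v)/(7\mu)\rfloor$, rounded coordinatewise, has stretch at most $1$. It takes each value at most $(7\mu)^d\delta_0$ times. The two claims are the cases $a=6d+3$ and $a=0$.
\end{proof}

\section{A matching lower bound on the dimension}\label{sec:dimlower}

Two families show that dimension $d$ does not suffice for growth $O(r^d)$. Both will be used again in Section~\ref{sec:stacklower}.

The first consists of binary trees with geometrically growing edges, like those inside the construction of~\cite[Section~7]{Chen}. Trees of linear growth and unbounded bandwidth were already found by Chv\'atalov\'a~\cite{Chvatalova}. Let $T_0$ be a single vertex, which is its root. Obtain $T_{h+1}$ by joining a new root to the roots of two copies of $T_h$, by paths of length $4|V(T_h)|$. Then $T_h$ has maximum degree at most $3$ and at most $10^h$ vertices. Its \emph{leaves} are its $2^h$ copies of $T_0$.

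A \emph{sweep} of a graph $A$ is a sequence of vertex sets from $\emptyset$ to $V(A)$ in which consecutive sets differ in at most one vertex. Vertices may be removed as well as added. Let $\sw(A)$ be the least $k$ such that some sweep uses only sets $U$ with $|\partial U|\leq k$.

\begin{lemma}\label{lem:tree}
Every tree $T_h$ has growth at most $4r+1$. Moreover, $\sw(T_{2k+4})>k$ for every integer $k\geq0$.
\end{lemma}

\begin{proof}
We prove the growth bound by induction on $h$, allowing a pendant path of any length at the root. For $h=0$, the graph is a path.

For $h+1$, the graph consists of two copies of $T_h$ and a spider with at most three legs, centered at the new root. A ball of radius $r$ contains at most $3r+1$ vertices of the spider. If $r\geq2|V(T_h)|$, the two copies contribute at most $r$ further vertices. Suppose that $r<2|V(T_h)|$. If the ball contains the new root, it misses both copies. Otherwise, it lies in a path or in one copy of $T_h$ with a pendant path, and the induction hypothesis applies.

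For the second claim, let $U\subseteq V(T_h)$. For an edge $e$, let $D_e$ be the set of vertices below $e$. The indicator function of $U$ is a constant, $0$ or $1$, plus a signed sum of the indicators of the sets $D_e$ with $e\in\partial U$. The number of leaves in each $D_e$ is a power of two. Thus the number of leaves in $U$ is a sum of at most $|\partial U|+1$ terms $\pm2^i$.

Take the positive terms first, so that all partial sums are nonnegative. Adding or subtracting a power of two increases the number of maximal blocks of ones in a binary expansion by at most one. The number $N=\sum_{i=0}^{k+1}4^i$ has $k+2$ such blocks, so a set with exactly $N$ leaves has $|\partial U|\geq k+1$. Since $N<2^{2k+4}$, every sweep of $T_{2k+4}$ contains such a set.
\end{proof}

The second family consists of subdivided expanders, which already appear in the lower bound of~\cite{KL}. We recall that Munaro used them, in a 2026 preprint, against the tree product conjecture for all $d\geq2$. We claim no novelty for the construction, and include the calculation to show that the logarithmic factor in Theorem~\ref{thm:grid} is needed.

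\begin{theorem}\label{thm:dimlower}
Let $d\geq2$ be an integer and let $0\leq a<d$. There is $c$ such that $\load_d$ is unbounded on the graphs with growth at most $cr^d/\log^a(2r)$.
\end{theorem}

\begin{proof}
Let $L$ be large, let $m=2\lceil L^{d-1}\log^{d-a}L\rceil$, and let $G=X_{m,L}$. Implied constants depend only on $d$ and $a$.

At most $6\cdot2^{i/L}$ nonbacktracking walks of length $i$ start at any vertex, so $\mg_G(r)\leq7r2^{r/L}$. Put $r_0=(L\log L)/2$. For $r\leq L$ we have $2^{r/L}\leq2$, and for $L<r\leq r_0$ we have $2^{r/L}\leq\sqrt L\leq\sqrt r$. Hence $\mg_G(r)\leq14r^{3/2}$ for $r\leq r_0$, which is within the required bound. For $r>r_0$,
\[
\mg_G(r)\leq3mL/2=O\bigl(r_0^d/\log^a(2r_0)\bigr)=O\bigl(r^d/\log^a(2r)\bigr).
\]

Now let $\varphi\colon V(G)\to\Z^d$ have stretch at most $1$. Let $b_i$ be an integer median of the coordinate $\varphi_i$ on $W$. Consider the sets $\{v:\varphi_i(v)\geq b_i+j\}$ and $\{v:\varphi_i(v)\leq b_i-j\}$, for integers $j\geq1$. Each contains at most $m/2$ branch vertices, and their cuts are pairwise disjoint. Summing~\eqref{eq:expansion} over these sets gives
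\[
\eta\sum_{w\in W}|\varphi_i(w)-b_i|\leq3mL/2.
\]
With $b=(b_1,\dots,b_d)$, at least $m/2$ branch vertices $w$ therefore satisfy $\|\varphi(w)-b\|_\infty\leq3dL/\eta$.

The balls of radius $\lfloor(L-1)/2\rfloor$ around these vertices are disjoint, and each has at least $L$ vertices. So at least $mL/2$ vertices are sent to a cube of side $O(L)$. It follows that $\load_d(G)=\Omega(m/L^{d-1})=\Omega(\log^{d-a}L)$.
\end{proof}

\begin{corollary}\label{cor:dimension}
Let $\rho\geq1$ be real. The least $d$ such that, for every $c$, the graphs with growth at most $cr^\rho$ have bounded $\load_d$ is $\lfloor\rho\rfloor+1$.
\end{corollary}

\begin{proof}
If $d>\rho$, then Theorem~\ref{thm:grid}(1) applies with a larger constant $c$. If $2\leq d\leq\rho$, apply Theorem~\ref{thm:dimlower} with $a=0$. For $d=1$, take a map witnessing $\load_1(T_h)$, and add the vertices in the order of their values. This gives a sweep showing that $\sw(T_h)\leq6\load_1(T_h)$. Lemma~\ref{lem:tree} completes the proof.
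\end{proof}

\section{Stack number upper bounds}\label{sec:stackupper}

Graphs of bounded $\load_2$ have bounded stack number, as we verify at the end of this section. By Theorem~\ref{thm:dimlower}, this alone does not cover all growth functions in $o(r^2)$. We therefore combine an embedding of any fixed dimension with a coloring. The coloring comes from the minimal-separator argument of Papasoglu~\cite{Papasoglu}.

\begin{lemma}\label{lem:twocolor}
If $\mg_G(R)<\binom{R+2}{2}$ for an integer $R\geq1$, then $V(G)$ can be colored red and blue so that every monochromatic component has at most $\mg_G(R)$ vertices.
\end{lemma}

\begin{proof}
Let $S$ be a smallest vertex set such that every component of $G-S$ lies in a ball of radius $R$ of $G$. Color $S$ red and the other vertices blue. It suffices to show that the red component of each $x\in S$ lies in $B(x,R)$.

Suppose otherwise. That component then has a vertex at each distance $0,\dots,R$ from $x$. For $0\leq r\leq R$, let $\Sigma_r$ be the set of vertices at distance exactly $r$ from $x$, and let $S'=(S\setminus B(x,r))\cup\Sigma_r$. A component of $G-S'$ either lies inside $B(x,r)$, or lies outside it and hence in a component of $G-S$. By minimality, $|S'|\geq|S|$, so
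\[
|\Sigma_r|\geq|S\cap B(x,r)|\geq r+1.
\]
Summing over $r$ gives $|B(x,R)|\geq\binom{R+2}{2}$, a contradiction.
\end{proof}

We lay out the two color classes in opposite directions. This device was used for graph products by Bernhart and Kainen~\cite{BK} and Pupyrev~\cite{Pupyrev}.

\begin{theorem}\label{thm:stackupper}
Let $c,\rho\geq1$, and let $R\geq1$ be an integer. If $G$ has growth at most $cr^\rho$ and $\mg_G(R)<\binom{R+2}{2}$, then $\sn(G)=O_{c,\rho,R}(1)$.
\end{theorem}

\begin{proof}
Let $d=\lfloor\rho\rfloor+1$ and $M=\binom{R+2}{2}$. By Corollary~\ref{cor:dimension}, some map $\varphi\colon V(G)\to\Z^d$ of stretch at most $1$ takes each value at most $C=O_{c,\rho}(1)$ times. Color $G$ by Lemma~\ref{lem:twocolor}.

Choose a representative in each monochromatic component, and let $\pi(v)$ be the image under $\varphi$ of the representative of the component of $v$. The map $\pi$ has stretch less than $2M$ and takes each value at most $CM$ times. Give every vertex a label in $\{1,\dots,CM\}$, so that vertices with the same value of $\pi$ have different labels.

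List the red vertices in increasing lexicographic order of $\pi$, followed by the blue vertices in decreasing lexicographic order of $\pi$. Break ties arbitrarily. Write each edge as $uv$, with $u$ red if the colors differ. Its \emph{type} consists of the colors and labels of $u$ and $v$, together with the vector $\pi(v)-\pi(u)$. There are at most $3(CM)^2(4M)^d$ types.

Let $uv$ and $u'v'$ be distinct edges of the same type. Then $\pi(u)\neq\pi(u')$, say $\pi(u)<\pi(u')$. Lexicographic order is invariant under translation, so $\pi(v)<\pi(v')$. If the edges are monochromatic, then $\pi(u)=\pi(v)$ and $\pi(u')=\pi(v')$, so one edge lies entirely before the other. Otherwise, the vertices occur in the order $u,u',v',v$. In neither case do the edges cross, so each type is a stack.
\end{proof}

For arbitrary quadratic growth, the stack number is at most polylogarithmic.

\begin{corollary}\label{cor:polylog}
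Every graph $G$ with $n\geq2$ vertices and growth at most $cr^2$ satisfies $\sn(G)=O_c(\log^{28}n)$.
\end{corollary}

\begin{proof}
Let $\varphi\colon V(G)\to\Z^2$ witness $C=\load_2(G)$. By Theorem~\ref{thm:grid}(2), $C=O_c(\log^{14}n)$. Label the vertices at each grid point injectively from $\{1,\dots,C\}$. List the vertices row by row, traversing consecutive rows in opposite directions. The type of an edge $uv$ consists of the two labels, the vector $\varphi(v)-\varphi(u)$, and the parities of the coordinates of $\varphi(u)$.

Consider two distinct edges of the same type. If they start in different rows, or both lie within one row, then the parity condition puts one entirely before the other. Otherwise, they join the same two rows and are nested. Hence $\sn(G)\leq36C^2$.
\end{proof}

\section{Graphs of quadratic growth can have unbounded stack number}\label{sec:stacklower}

Like Eppstein et al.~\cite{Eppstein}, we force many stacks by finding many overlapping triangles. They obtain the triangles from Gromov's topological overlap theorem~\cite{Gromov}. We need an argument in which one factor may be a tree, which has very small separators. The next lemma asks only that this factor be hard to sweep. Its last step is a discrete version of Gromov's filling argument.

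\begin{lemma}\label{lem:product}
Let $A$ be a connected graph of maximum degree at most $3$ with $\sw(A)>k$. Let $X=X_{m,L}$, where $\eta m>6k+18$ and $L\geq1$ is arbitrary. Then $315\sn(A\boxtimes X)^3>k$.
\end{lemma}

\begin{proof}
Suppose that $A\boxtimes X$ has a layout with vertex order $v_1,\dots,v_n$ and $\sigma$ stacks, where $315\sigma^3\leq k$.

For a pair $(i,j)$ of integers with $0\leq i\leq j\leq n$, call $v_t$ \emph{left} if $t\leq i$, \emph{middle} if $i<t\leq j$, and \emph{right} if $t>j$. An edge is \emph{long} if it joins a left vertex to a right vertex. A triangle is \emph{rainbow} if it has a vertex of each kind. Observe that a triangle is rainbow exactly when it has an odd number of long edges.

\medskip
\emph{Step 1: each pair $(i,j)$ has at most $k$ rainbow triangles.}
Take two vertex-disjoint rainbow triangles. Compare their left vertices, their middle vertices, and their right vertices in the order. Two of the three comparisons have the same outcome, and the two edges joining the vertices of those two kinds cross.

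Assign to each rainbow triangle the stacks of its left--middle, middle--right, and left--right edges. Disjoint rainbow triangles receive different triples, so a maximal disjoint family has at most $\sigma^3$ members. The product has maximum degree at most $15$, so each vertex lies in at most $105$ triangles. Every rainbow triangle meets the family, and hence there are at most $315\sigma^3\leq k$ of them.

\medskip
\emph{Step 2: in every copy of $X$, the long edges almost form a cut.}
For $a\in V(A)$, let $F_a(i,j)$ be the set of edges $xy$ of $X$ such that $(a,x)(a,y)$ is long. We claim that $F_a(i,j)$ differs from some cut of $X$ in at most $k$ edges.

Fix $(i,j)$ and omit it from the notation. For an edge $ab$ of $A$, let $Y_{ab}$ be the set of $x\in V(X)$ such that $(a,x)(b,x)$ is long, and put
\begin{equation}\label{eq:defect}
D_{ab}=F_a+F_b+\partial Y_{ab}.
\end{equation}
An edge $xy$ belongs to $D_{ab}$ exactly when the $4$-cycle $(a,x)(a,y)(b,y)(b,x)$ has an odd number of long edges. In that case, one of the two triangles formed by a diagonal of this cycle is rainbow. This triangle determines both $ab$ and $xy$, so Step~1 gives
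\begin{equation}\label{eq:total}
\sum_{ab\in E(A)}|D_{ab}|\leq k.
\end{equation}

Let $U(i,j)$ be the set of $a\in V(A)$ for which $F_a(i,j)$ is not a cut. If $D_{ab}=\emptyset$, then by~\eqref{eq:defect}, $F_a$ is a cut if and only if $F_b$ is. Hence $|\partial U(i,j)|\leq k$ for every pair $(i,j)$.

We have $U(0,0)=\emptyset$. Increasing $i$ or $j$ by one changes the kind of a single vertex. It therefore changes at most one set $F_a$, and changes $U$ in at most one element. If $U(i,j)=V(A)$, then
\[
U(0,0),U(0,1),\dots,U(0,j),U(1,j),\dots,U(i,j)
\]
would be a sweep contradicting $\sw(A)>k$. So $F_b(i,j)$ is a cut for some vertex $b$. Summing~\eqref{eq:defect} along a path from $b$ to $a$, and using~\eqref{eq:total}, proves the claim.

\medskip
\emph{Step 3: a parity contradiction.}
Fix $a\in V(A)$. By Step~2, we can choose for each pair a set $S(i,j)\subseteq V(X)$ with
\[
|F_a(i,j)+\partial S(i,j)|\leq k.
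\]
We make particular choices in the following cases.
\begin{itemize}
\item If $i=j$, there are no middle vertices. We let $S(i,i)$ be the set of $x$ such that $(a,x)$ is left, so that $F_a(i,i)=\partial S(i,i)$.
\item If $i<j$, and $i=0$ or $j=n$, there are no long edges. We let $S(i,j)=\emptyset$.
\end{itemize}
In particular, $S(0,0)=\emptyset$ and $S(n,n)=V(X)$.

Join two pairs if their difference is $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$. The resulting graph $\Pi$ triangulates the triangle with corners $(0,0)$, $(0,n)$, and $(n,n)$. Label each edge of $\Pi$ by the sum of the sets $S$ at its two ends.

Along an edge of $\Pi$, at most two vertices change kind, so $F_a$ changes in at most six edges. Every label $Z$ therefore satisfies $|\partial Z|\leq2k+6<\eta m/3$. By~\eqref{eq:expansion}, $Z$ contains either fewer than $m/3$ or more than $2m/3$ branch vertices. In the second case, call the edge a \emph{flip}.

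The three labels of a triangular face of $\Pi$ sum to $\emptyset$. Replace the label of each of its flips by the complement in $V(X)$. If the face had an odd number of flips, we would get three sets with sum $V(X)$, each containing fewer than $m/3$ branch vertices. This is impossible. Every triangular face thus has an even number of flips, and summing over these faces shows that the outer cycle does too.

However, the labels along the diagonal $i=j$ have at most one element, so these edges are not flips. All labels on the other two sides are empty, except that of the edge from $(n-1,n)$ to $(n,n)$, which is $V(X)$. The outer cycle has exactly one flip, a contradiction.
\end{proof}

The lemma places no restriction on $L$. We subdivide the expander so heavily that its growth becomes visible only at radii larger than the entire tree.

\begin{theorem}\label{thm:quadratic}
For every sufficiently large $n$, there is an $n$-vertex graph with growth at most $(3r+1)(4r+1)$ and stack number $\Omega(\log^{1/3}n)$.
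\end{theorem}

\begin{proof}
Let $k$ be large and let $T=T_{2k+4}$. Choose an even $m=O(k)$ with $\eta m>6k+18$, and put
\[
L=m|V(T)|,\qquad G=T\boxtimes X_{m,L}.
\]
By Lemmas~\ref{lem:tree} and~\ref{lem:product}, $\sn(G)>(k/315)^{1/3}$.

If $r<L/2$, a ball of radius $r$ in $X_{m,L}$ contains at most one branch vertex, and hence at most $3r+1$ vertices. Lemma~\ref{lem:tree} then gives $\mg_G(r)\leq(3r+1)(4r+1)$. If $r\geq L/2$, then
\[
\mg_G(r)\leq|V(G)|\leq|V(T)|\cdot3mL/2=3L^2/2\leq6r^2.
\]
Finally, $|V(G)|=2^{O(k)}$. Choose $k=\Theta(\log n)$ so that $|V(G)|\leq n$, and add isolated vertices.
\end{proof}

For any larger exponent, the same lemma gives polynomial stack number.

\begin{corollary}\label{cor:super}
For every $\rho>2$, there is $\varepsilon>0$ such that, for all sufficiently large $n$, some $n$-vertex graph with growth at most $16r^\rho$ has stack number at least $n^\varepsilon$.
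\end{corollary}

\begin{proof}
Let $m$ be large and even, let $L=2\lceil m^{2/(\rho-2)}\rceil$, and let $X=X_{m,L}$. For $r<L/2$, we have $\mg_X(r)\leq3r+1\leq4r^{\rho/2}$. For $r\geq L/2$, we have $m\leq r^{\rho/2-1}$, and so $\mg_X(r)\leq3mr\leq3r^{\rho/2}$. Thus $X\boxtimes X$ has growth at most $16r^\rho$, and it has $m^{O_\rho(1)}$ vertices.

Every sweep of $X$ contains a set with exactly $m/2$ branch vertices, so $\sw(X)\geq\eta m/2$ by~\eqref{eq:expansion}. Lemma~\ref{lem:product} with $k=\lfloor\eta m/7\rfloor$ gives $\sn(X\boxtimes X)=\Omega(m^{1/3})$. Take $m$ close to a suitably small power of $n$, and add isolated vertices.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Quadratic growth does not bound the stack number, which answers the question of Eppstein et al.~\cite{Eppstein}. Polynomial growth that falls below $r^2/2$ at some fixed radius does bound it. We have also shown that, up to a bounded clique factor, graphs of growth $O(r^\rho)$ need exactly $\lfloor\rho\rfloor+1$ grid dimensions.

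Our results leave the leading constant of the stack number threshold between $1/2$ and $12$. In addition, Lemma~\ref{lem:product} uses the expansion of one factor, so it says nothing about products of two trees.

\begin{openproblem}
What is the exact leading constant of the growth threshold for bounded stack number? Is $\sn(T_h\boxtimes T_h)$ unbounded?
\end{openproblem}

For $d\geq2$, the critical exponent $a$ at which growth $O(r^d/\log^ar)$ begins to force bounded $\load_d$ lies between $d$ and $6d+3$. For growth $O(r^d)$, the additional factor might be avoidable if the trees are allowed to grow faster than linearly.

\begin{openproblem}
What is this critical exponent? Is every graph of growth $O(r^d)$ a subgraph of the strong product of $d$ trees of bounded degree and a clique of bounded size?
\end{openproblem}

\paragraph*{Disclosure.}
This paper was written by an AI system. Most accounts of earlier work, including the attribution to Munaro, are given from memory. The proofs depend on no cited result other than Theorem~\ref{thm:expander}.

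\begin{thebibliography}{99}
\small
\bibitem{Assouad} P.~Assouad. Plongements lipschitziens dans $\R^n$. \emph{Bull. Soc. Math. France}, 1983.
\bibitem{AP} B.~Awerbuch and D.~Peleg. Sparse partitions. \emph{FOCS}, 1990.
\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 1981.
\bibitem{BK} F.~Bernhart and P.~C. Kainen. The book thickness of a graph. \emph{J. Combin. Theory Ser. B}, 1979.
\bibitem{BY} A.~Bernshteyn and J.~Yu. Large-scale geometry of Borel graphs of polynomial growth. \emph{Adv. Math.}, 2025.
\bibitem{Bollobas} B.~Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.}, 1988.
\bibitem{Campbell} R.~Campbell, M.~Distel, J.~P. Gollin, D.~J. Harvey, K.~Hendrey, R.~Hickingbotham, B.~Mohar, and D.~R. Wood. Graphs of linear growth have bounded treewidth. \emph{Electron. J. Combin.}, 2023.
\bibitem{Chen} L.-H. Chen, F.~Foucaud, L.-J. Hung, R.~Klasing, L.~Lorieau, and P.~Rossmanith. Polynomial pathwidth for graphs vertex-coverable by few shortest paths and algorithms for quasi-shortest path covers. arXiv:2610.30458, 2026.
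\bibitem{Chvatalova} J.~Chv\'atalov\'a. \emph{On the bandwidth problem for graphs}. PhD thesis, University of Waterloo, 1980.
\bibitem{DEHMW} V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, P.~Morin, and D.~R. Wood. Stack-number is not bounded by queue-number. \emph{Combinatorica}, 2022.
\bibitem{Eppstein} D.~Eppstein, R.~Hickingbotham, L.~Merker, S.~Norin, M.~T. Seweryn, and D.~R. Wood. Three-dimensional graph products with unbounded stack-number. \emph{Discrete Comput. Geom.}, 2024.
\bibitem{Feige} U.~Feige. Approximating the bandwidth via volume respecting embeddings. \emph{J. Comput. System Sci.}, 2000.
\bibitem{GH} J.~L. Ganley and L.~S. Heath. The pagenumber of $k$-trees is $O(k)$. \emph{Discrete Appl. Math.}, 2001.
\bibitem{Gromov} M.~Gromov. Singularities, expanders and topology of maps. Part 2. \emph{Geom. Funct. Anal.}, 2010.
\bibitem{INS} F.~Illingworth, S.~Norin, and R.~Steiner. Disproof of the tree product conjecture via the Heisenberg group. arXiv:2607.03041, 2026.
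\bibitem{KL} R.~Krauthgamer and J.~R. Lee. The intrinsic dimensionality of graphs. \emph{Combinatorica}, 2007.
\bibitem{LLR} N.~Linial, E.~London, and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica}, 1995.
\bibitem{LS} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 1993.
\bibitem{Papasoglu} P.~Papasoglu. Polynomial growth and asymptotic dimension. \emph{Israel J. Math.}, 2023.
\bibitem{Pupyrev} S.~Pupyrev. Book embeddings of graph products. arXiv preprint, 2020.
\bibitem{Vempala} S.~Vempala. Random projection: a new approach to VLSI layout. \emph{FOCS}, 1998.
\bibitem{Yannakakis} M.~Yannakakis. Embedding planar graphs in four pages. \emph{J. Comput. System Sci.}, 1989.
\end{thebibliography}

\end{document}
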